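\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[The Symplectic Form without Interior Regularity]{Conservation of the Symplectic Form for Causal Variational Principles \\ without Interior Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}
\newtheorem{Example}[Def]{Example}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\QEDrem}{\ \hfill $\Diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathscr{E}}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\renewcommand{\u}{\mathfrak{u}}
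\renewcommand{\v}{\mathfrak{v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{abstract}
The symplectic form of a causal variational principle is a surface layer integral, but the proof of its conservation by Finster and Kleiner differentiates the solutions throughout the enclosed space-time region. It is determined how much of this interior regularity is needed. For local minimizers none is needed: the Lagrangian may be any lower semi-continuous function, and the interior may depend on the parameters in an arbitrary way. For solutions of the weak Euler-Lagrange equations of a smooth Lagrangian, the conservation law holds if the interior is H\"older continuous in the parameters with exponent~$1/2$, or if it consists of finitely many points. An example on~$\R \times S^1$ shows that the law fails for every exponent below~$1/2$.
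\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{secintro}
In a causal variational principle one minimizes the action
\[ \Sact(\rho) = \int_\F d\rho(x) \int_\F d\rho(y)\: \L(x,y) \]
among measures~$\rho$ of given volume on a manifold~$\F$. Such principles underlie the theory of causal fermion systems, where~$M := \supp \rho$ is space-time (see the textbook~\cite{intro}). Finster and Kleiner~\cite{jet} discovered that the solutions carry a conserved presymplectic form. Their main theorem states that, for every compact~$\Omega$, the surface layer integral
\beq \label{FK}
\sigma_\Omega(\u,\v) = \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\:
\big( \nabla_{1,\u} \nabla_{2,\v} - \nabla_{1,\v} \nabla_{2,\u} \big) \L(x,y)
\eeq
vanishes. Here the jets~$\u,\v$ are tangent to a family of solutions of the weak Euler-Lagrange (EL) equations of the form
\beq \label{ansatz}
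\rho_\tau = (F_\tau)_* \big( f_\tau\, \rho \big) \:,
\eeq
with smooth weights~$f_\tau$ and diffeomorphisms~$F_\tau$, and~$\nabla_\u = a + D_u$ for~$\u=(a,u)$. If~$\Omega$ is the region between two Cauchy surfaces, the theorem says that the symplectic forms on these surfaces agree.

In~\cite[Theorem~3.3]{jet} the Lagrangian is smooth, and the solutions are assumed to form a Fr\'echet manifold. The lower semi-continuous version~\cite[Theorem~4.5]{jet} requires second semi-derivatives of~$\L$ which commute with the integration over~$M$. The later conservation laws in~\cite[Section~3.1]{osi} also rest on~\eqref{ansatz} and on derivatives of~$\L$ at all points of~$\Omega$, and the recent calculus~\cite{calculus} on non-smooth spaces works with smooth Lagrangians. Such hypotheses are restrictive. For the Lagrangian of causal fermion systems, the general regularity result is merely H\"older continuity~\cite{banach}, and~\eqref{ansatz} does not allow space-time points to appear, disappear or split. Moreover, if~$\L$ has short range, then~\eqref{FK} involves only points near~$\partial \Omega$. This raises the question whether the conservation law holds whenever the surface layer is regular, no matter what happens inside. In this paper we answer this question.

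We first explain the formulation (for details see Section~\ref{secfam}). Let~$(\rho_\tau)_{\tau \in P}$ be any family of measures, with~$P \subset \R^p$ open. We single out compactly supported parts~$\mu_\tau \leq \rho_\tau$, called the {\em{interior}}, and set
\beq \label{Kdef}
\phi_\tau(x) = \int_\F \L(x,y)\: d(\rho_\tau - \mu_\tau)(y) \:, \qquad K(s,t) = \int_\F \phi_t \: d\mu_s \:.
\eeq
The function~$\phi_\tau$ is the {\em{exterior field}}, and~$K$ is a surface layer integral. We let~$\sigma$ be the anti-symmetric part of the mixed second derivative of~$K$ at~$s=t$. For the family~\eqref{ansatz} this gives back~\eqref{FK}. But~$K$ can be smooth even if~$\mu_\tau$ is discontinuous in~$\tau$ and~$\L$ is discontinuous in the interior. For local minimizers, the answer to our question is affirmative (see Theorem~\ref{thmmin}).

\begin{itemize}[leftmargin=6.5em]
\item[\bf{Theorem A.}] Let~$\L$ be lower semi-continuous and~$(\rho_\tau)$ an arbitrary family of local minimizers. Then~$\sigma$ vanishes at almost every~$\tau$ at which it is defined. For minimizers, it vanishes at every such~$\tau$.
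\end{itemize}

\noindent This applies to causal fermion systems of any spin dimension, in the setting of~\cite[Section~2.3]{jet}. For minimizers we also treat the case that the surface layer is not regular either. Then there still is an exactly conserved surface layer integral, in which derivatives are replaced by finite differences (see Theorem~\ref{thmexact}).

For solutions of the EL equations which need not be minimizers, there is a sharp threshold (see Theorems~\ref{thmhoelder}, \ref{thmdiscrete} and~\ref{thmgear}).

\begin{itemize}[leftmargin=6.5em]
\item[\bf{Theorem B.}] Let~$\L$, $\phi$ and~$K$ be smooth, and let every~$\rho_\tau$ satisfy the weak EL equations. Then~$\sigma=0$ if the interior stays in a compact set and is H\"older continuous in~$\tau$ with exponent~$1/2$. The same is true, with no regularity of the interior in~$\tau$, if every~$\mu_\tau$ has finite support. \\[-0.7em]
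\item[\bf{Theorem C.}] For every~$\alpha \in (0,1/2)$ there are a smooth Lagrangian of finite range and a family of solutions of the EL equations such that~$\phi$ and~$K$ are smooth, the interior stays in a compact set and is H\"older continuous with exponent~$\alpha$, and~$\sigma$ vanishes nowhere.
\end{itemize}

\noindent In Theorem~B, H\"older continuity refers to a transport distance in which the families~\eqref{ansatz} are Lipschitz continuous. In Theorem~C it holds even in the stronger total variation norm. In this norm we also find the exact range of exponents for non-smooth Lagrangians. It is~$\alpha \geq 1/2$ for continuous Lagrangians and~$\alpha > 1/2$ for bounded lower semi-continuous ones.

To make the scope clear, we note that our results concern families of nonlinear solutions, as does the main theorem of~\cite{jet}. We do not treat linearized solutions which are not tangent to any family. Nor do we claim that~$\sigma$ exists for an irregular surface layer.

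Several ideas come from earlier work. Surface layer integrals were introduced in~\cite{noether}. The difference~$K(s,t)-K(t,s)$ is the nonlinear surface layer integral of Finster and Kamran, and our identity~\eqref{defect} is a version of their formula in~\cite[Section~4]{fockbosonic}. In the smooth setting, Finster~\cite{positive} obtained a positive surface layer integral from second variations. We use a nonlinear form of this positivity, namely cyclical monotonicity in the sense of Rockafellar~\cite{rockafellar}. Theorem~\ref{thmexact} adapts Hoffman's circulation theorem, which was extended to measure spaces by Lov\'asz~\cite{lovasz}. The threshold is analogous to Onsager's threshold for energy conservation in fluids (see~\cite{cet}), and our example is in the spirit of the counterexamples to Sard's theorem by Whitney~\cite{whitney} and Kupka~\cite{kupka}.

\section{Causal Variational Principles and Families of Measures} \label{secprelim}
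This section fixes the setting (Section~\ref{secsetting}) and extends the definition of the symplectic form to general families of measures (Section~\ref{secfam}).

\subsection{The Setting} \label{secsetting}
We follow~\cite[Section~2]{jet}. Let~$\F$ be a smooth manifold, equipped with an auxiliary complete Riemannian metric. The Lagrangian~$\L : \F \times \F \rightarrow \R^+_0$ is symmetric and lower semi-continuous. Measures are positive Radon measures unless they are called signed, and~$\|.\|$ is the total variation norm. A {\em{universal measure}} is a measure~$\rho \neq 0$ for which the function
\[ \ell(x) = \int_\F \L(x,y)\: d\rho(y) - \frac{\nu}{2} \]
is bounded. As in~\cite{jet}, the Lagrange multiplier~$\nu$ is kept fixed within a family of measures. If~$\lambda$ is a finite signed measure with~$\rho+\lambda \geq 0$, the action changes by
\beq \label{Qdef}
\begin{split}
\Sact(\rho+\lambda) - \Sact(\rho) &= Q(\lambda) + \nu\, \lambda(\F) \:, \qquad \text{where} \\
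Q(\lambda) &:= 2 \int_\F \ell\: d\lambda + \iint \L\: d\lambda\, d\lambda \;\in\; \R \cup \{\infty\}
\end{split}
\eeq
(see~\cite[Lemma~2.1]{jet}). The measure~$\rho$ is a {\em{minimizer}} if~$Q(\lambda) \geq 0$ for all such~$\lambda$ with~$\lambda(\F)=0$. By~\cite[Lemma~2.3]{jet}, for a suitable~$\nu$ a minimizer satisfies the {\em{EL equations}}
\beq \label{EL}
\ell|_{\supp \rho} = \inf_\F \ell = 0 \:.
\eeq
When speaking of minimizers, we always assume that~$\nu$ has this value. If~$\ell$ is differentiable, \eqref{EL} implies the {\em{weak EL equations}}, which state that~$\ell$ and~$D\ell$ vanish on~$\supp \rho$.

\subsection{The Symplectic Form of a General Family} \label{secfam}
Let~$P \subset \R^p$ be open. A {\em{family}} assigns to every~$\tau \in P$ a universal measure~$\rho_\tau$ and a compactly supported measure~$\mu_\tau \leq \rho_\tau$. Not even measurability in~$\tau$ is assumed. The functions~$\phi_\tau$ and~$K$ in~\eqref{Kdef} are finite, and the function~$\ell$ corresponding to~$\rho_\tau$ is
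\beq \label{ellsplit}
\ell_\tau(x) = \int_\F \L(x,y)\: d\mu_\tau(y) + \phi_\tau(x) - \frac{\nu}{2} \:.
\eeq

\begin{Def} \label{defsigma}
The surface layer is {\bf{differentiable}} at~$\tau$ if there is a bilinear form~$B_\tau$ on~$\R^p$ such that
\[ K(\tau+u,\tau+v) - K(\tau+u,\tau) - K(\tau,\tau+v) + K(\tau,\tau) = B_\tau(u,v) + o\big(|u|^2+|v|^2\big) \:. \]
In this case we set~$\sigma_\tau(u,v) := B_\tau(u,v) - B_\tau(v,u)$.
\end{Def}
\noindent We also use the one-form
\[ \gamma_\tau(u) := \frac{d}{dr} K(\tau, \tau+ru) \Big|_{r=0} \]
whenever this derivative exists. If~$K$ is of class~$C^2$, then~$B_\tau = \partial_s \partial_t K(s,t)|_{s=t=\tau}$. Since~$\partial_t^2 K$ is symmetric, it follows that
\beq \label{dgamma}
\sigma = d\gamma \:.
\eeq

\begin{Example} (families described by jets) \label{exjets} {\em{
Consider a smooth family~\eqref{ansatz} with~$f_0=1$ and~$F_0=\text{id}$, and choose~$\mu_\tau = (F_\tau)_*(f_\tau\, \chi_\Omega\, \rho)$. Then
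\[ K(s,t) = \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\: f_s(x)\: \L\big(F_s(x), F_t(y)\big)\: f_t(y) \:. \]
Differentiating under the integral shows that~$\sigma_0(u,v)$ is the integral~\eqref{FK} for the jets~$\u = \partial_u(f,F)$ and~$\v = \partial_v(f,F)$. Likewise, $\gamma$ is the one-form used in~\cite[Lemma~3.4]{jet}. Only pairs with~$x \in \Omega$ and~$y \notin \Omega$ enter this computation. Any part of the interior which does not interact with the exterior can be altered at will without changing~$K$.
}} \QEDrem
\end{Example}

\section{The Symplectic Form for Solutions of the Euler-Lagrange Equations} \label{seccrit}
In this section we prove Theorem~B. The equations are needed only on~$\supp \mu_\tau$, and minimality is not used.

\subsection{H\"older Continuous Families} \label{sechoelder}
For finite measures~$\mu$ and~$\tilde{\mu}$ we set
\[ W(\mu,\tilde{\mu}) := \inf_\pi \bigg\{ \|\mu - \pi_1\| + \|\tilde{\mu} - \pi_2\| + \Big( \int \dist(x,y)^2\: d\pi(x,y) \Big)^{1/2} \bigg\} \:, \]
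where~$\pi$ runs over the measures on~$\F \times \F$ whose marginals satisfy~$\pi_1 \leq \mu$ and~$\pi_2 \leq \tilde{\mu}$. This is the generalized Wasserstein distance of Piccoli and Rossi~\cite{piccoli}. Placing the measure~$\min(\mu,\tilde{\mu})$ on the diagonal gives~$W(\mu,\tilde{\mu}) \leq \|\mu-\tilde{\mu}\|$.

\begin{Thm} \label{thmhoelder}
Assume that, locally in the parameters, the supports of the measures~$\mu_\tau$ lie in a fixed compact set and one of the following conditions holds:
\begin{itemize}[leftmargin=2.5em]
\item[\rm{(a)}] $\L$ is smooth, and~$\tau \mapsto \phi_\tau$ is continuously differentiable with respect to $C^3$-convergence on compact sets. Both~$\ell_\tau$ and~$D\ell_\tau$ vanish on~$\supp \mu_\tau$, and
\[ W(\mu_s,\mu_t) \leq C\, |s-t|^{1/2} \:. \]
\item[\rm{(b)}] $\L$ is continuous, and~$\tau \mapsto \phi_\tau$ is continuously differentiable with respect to uniform convergence on compact sets. The function~$\ell_\tau$ vanishes on~$\supp \mu_\tau$, and
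\[ \|\mu_s - \mu_t\| \leq C\, |s-t|^{1/2} \:. \]
\item[\rm{(c)}] The same as in~{\rm{(b)}}, except that~$\L$ is only locally bounded and the exponent~$1/2$ is replaced by some~$\alpha \in (1/2,1]$.
\end{itemize}
Then the one-form~$\gamma$ is continuous and exact. In particular, if~$K$ is of class~$C^2$, then~$\sigma=0$.
\end{Thm}
\noindent In Example~\ref{exjets}, the choice~$\pi = (F_s,F_t)_*(\min(f_s,f_t)\, \chi_\Omega\, \rho)$ shows that~$\mu_\tau$ is locally Lipschitz continuous with respect to~$W$. Thus case~(a) contains~\cite[Theorem~3.3]{jet}, provided that~$\phi$ and~$K$ can be differentiated under the integral.

We prepare the proof by an estimate along a smooth loop~$\tau : \R/\Z \rightarrow P$. We abbreviate~$\mu_{\tau(t)}$ by~$\mu_t$, and similarly for~$\phi$, $\ell$ and~$K$. The sets~$M_t := \supp \mu_t$ lie in a compact set~$X$. Since~$|\mu_s(\F)-\mu_t(\F)| \leq W(\mu_s,\mu_t)$, the volumes~$\mu_t(\F)$ are continuous and bounded. Let~$\alpha=1/2$ in cases~(a) and~(b). For small~$|s-t| \neq 0$ we set
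\[ \delta = |s-t|^\alpha\:, \qquad h = \ell_t - \ell_s \:, \qquad \E(s,t) = \int_\F h\: d(\mu_s + \mu_t) \:. \]
On~$M_s$ we have~$h=\ell_t$, and on~$M_t$ we have~$h=-\ell_s$. Therefore, using~\eqref{ellsplit} and the symmetry of~$\L$,
\beq \label{defect}
\E(s,t) = K(s,t) - K(t,s) - \frac{\nu}{2}\, \big( \mu_s(\F) - \mu_t(\F) \big) \:.
\eeq

\begin{Lemma} \label{lemmadefect}
With a constant~$C$ independent of~$s$ and~$t$,
\begin{gather}
\int_\F |h|\: d(\mu_s+\mu_t) \leq C\, \delta^2 \:, \label{est1} \\
|\E(s,t)| \leq C\, \delta^{7/3} + C\, \delta\, \Big( \sup_{M_s} |h| + \sup_{M_t} |h| \Big) \:. \label{est2}
\end{gather}
\end{Lemma}
\begin{proof}
We choose~$\pi$ such that the remainders~$\lambda_s = \mu_s - \pi_1$ and~$\lambda_t = \mu_t - \pi_2$ have volume at most~$C\delta$, and~$\int \dist^2 d\pi \leq C \delta^2$. In cases~(b) and~(c) we take~$\min(\mu_s,\mu_t)$ on the diagonal. Then
\beq \label{Esplit}
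\E(s,t) = \int \big( h(x)+h(y) \big)\, d\pi(x,y) + \int h\: d\lambda_s + \int h\: d\lambda_t \:.
\eeq
In cases~(b) and~(c), \eqref{ellsplit} gives~$|h| \leq C\delta$ on~$X$. Moreover, $h$ vanishes on~$M_s \cap M_t$, where the marginals of~$\pi$ are concentrated. Both claims follow.

In case~(a), let~$X'$ be a compact set containing all minimizing geodesics between points of~$X$. For every smooth function~$\psi$, the Schwarz inequality yields
\beq \label{dual}
\Big| \int \psi\: d(\mu_t - \mu_s) \Big| \leq C\, \delta\, \|\psi\|_{C^1(X')} \:.
\eeq
Applying this to~$\L(x,.)$ and its $x$-derivatives, we get~$\|h\|_{C^2(X')} \leq C\delta$. Furthermore, the functions~$\ell_t$ are uniformly bounded in~$C^3(X')$.

Let~$x \in M_s$ and~$y \in M_t$ have finite distance~$R$, and let~$c : [0,1] \rightarrow X'$ be a minimizing geodesic from~$y$ to~$x$. The function~$\ell_t \circ c$ and its first derivative vanish at~$0$, and the same holds for~$\ell_s \circ c$ at~$1$. By Taylor's theorem,
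\begin{align*}
h(x) &= \ell_t(x) = \tfrac{1}{2}\, (\ell_t \circ c)''(0) + \O(R^3) \:, \\
h(y) &= -\ell_s(y) = -\tfrac{1}{2}\, (\ell_s \circ c)''(1) + \O(R^3) = -\tfrac{1}{2}\, (\ell_s \circ c)''(0) + \O(R^3) \:.
\end{align*}
In particular, $|h(x)|+|h(y)| \leq CR^2$. Integrating against~$\pi$ and using~$|h| \leq C\delta$ for the remainders gives~\eqref{est1}. Adding the two expansions, we obtain~$|h(x)+h(y)| \leq C(\delta R^2 + R^3)$. The left side is also at most~$C\delta$, so that
\[ |h(x)+h(y)| \leq C \big( \delta R^2 + \min(\delta, R^3) \big) \leq C\, \delta^{1/3} R^2 \:. \]
Hence the first integral in~\eqref{Esplit} is~$\O(\delta^{7/3})$, proving~\eqref{est2}.
\end{proof}

For~$\alpha > 1/2$, the estimate~\eqref{est1} will suffice. At the endpoint we need the following additional gain.

\begin{Lemma} \label{lemmaendpoint}
In each of the cases~{\rm{(a)--(c)}},
\[ \lim_{r \searrow 0} \frac{1}{r} \int_0^1 |\E(t,t+r)|\: dt = 0 \:. \]
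\end{Lemma}
\begin{proof}
In case~(c) this follows from~\eqref{est1}. In the other cases, for small~$r \neq 0$ we set
\[ g_{t,r}(x) = \frac{1}{|r|^{1/2}} \int_\F \L(x,y)\: d(\mu_{t+r} - \mu_t)(y) \:, \qquad \eta(t,r) = \sup_{M_t} |g_{t,r}| \]
(with~$\sup \varnothing = 0$). The functions~$g_{t,r}$ are uniformly bounded and equicontinuous on~$X$. In case~(a) this is a consequence of~\eqref{dual}, and in case~(b) of the uniform continuity of~$\L$ on~$X \times X$. Since~$\phi_t$ is Lipschitz continuous in~$t$,
\[ \ell_{t+r} - \ell_t = |r|^{1/2}\, g_{t,r} + \O(|r|) \qquad \text{uniformly on~$X$}\:. \]
Thus Lemma~\ref{lemmadefect} gives
\begin{gather}
\int_\F |g_{t,r}|\: d\mu_t \leq C\, |r|^{1/2} \:, \label{gL1} \\
\frac{1}{r}\, |\E(t,t+r)| \leq C\, \big( r^{1/6} + \eta(t,r) + \eta(t+r,-r) \big) \qquad (r>0) \:. \label{Eeta}
\end{gather}
Fix~$t$. By the Arzel\`a-Ascoli theorem, every sequence~$r_n \rightarrow 0$ has a subsequence along which~$g_{t,r_n}$ converges uniformly on~$X$. By~\eqref{gL1} the limit vanishes $\mu_t$-almost everywhere. Being continuous, it vanishes on~$M_t$. Hence~$\eta(t,r) \rightarrow 0$ as~$r \rightarrow 0$.

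For fixed~$r$, the function~$g_{t,r}(x)$ is jointly continuous in~$t$ and~$x$. As~$\mu_t$ is weakly continuous, every neighborhood of a point of~$M_t$ meets~$M_{t'}$ for all~$t'$ near~$t$. It follows that~$\eta(.,r)$ is lower semi-continuous and thus measurable. We now integrate~\eqref{Eeta} over one period, shift the variable in the last term, and apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhoelder}]
We have~$\gamma_\tau(u) = \int \partial_u \phi_\tau\, d\mu_\tau$, which is continuous in~$\tau$. Along a smooth loop, uniformly in~$t$,
\begin{align*}
K(t,t+r) - K(t,t) &= \int (\phi_{t+r} - \phi_t)\: d\mu_t = r\, \gamma\big(\dot{\tau}(t)\big) + o(r) \:, \\
K(t+r,t+r) - K(t+r,t) &= \int (\phi_{t+r} - \phi_t)\: d\mu_{t+r} = r\, \gamma\big(\dot{\tau}(t)\big) + o(r) \:.
\end{align*}
We add these equations, use~\eqref{defect} and integrate over one period. The terms involving~$K(t,t)$ and~$\mu_t(\F)$ cancel against their shifts, and we are left with
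\[ \int_0^1 \E(t,t+r)\: dt = 2r \oint \gamma + o(r) \:. \]
By Lemma~\ref{lemmaendpoint}, $\oint \gamma = 0$ for every smooth loop. Hence~$\gamma$ is exact, and the last claim follows from~\eqref{dgamma}.
\end{proof}

\subsection{Discrete Space-Times} \label{secdiscrete}
If the interior consists of finitely many points, the H\"older condition can be dropped. The number of points may vary with~$\tau$ and need not be bounded.

\begin{Thm} \label{thmdiscrete}
Assume that~$\L$ and~$K$ are smooth and that~$\phi$ is smooth on~$P \times \F$. If every~$\mu_\tau$ has finite support, on which~$\ell_\tau$ and~$D\ell_\tau$ vanish, then~$\sigma=0$.
\end{Thm}
\noindent We use Sard's theorem~\cite{sard}, by which the critical values of a smooth map between finite-dimensional manifolds form a null set.

\begin{Lemma} \label{lemmasard}
Let~$\sigma$ be a nowhere vanishing two-form on an open set~$P \subset \R^2$. Let~$Y$ be a manifold, $\Pi : Y \rightarrow P$ a smooth map and~$\omega$ a smooth one-form on~$Y$ with~$d\omega = \Pi^* \sigma$. Then~$\Pi$ maps the zero set of~$\omega$ to a null set.
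\end{Lemma}
\begin{proof}
We proceed by induction on~$\dim Y$, the case of dimension zero being trivial. Let~$y$ be a zero of~$\omega$, and write~$\omega = \sum_i \omega_i\, dy^i$ in a chart. If all the differentials~$d\omega_i$ vanish at~$y$, then so does~$\Pi^* \sigma = d\omega$. Thus~$y$ is a critical point of~$\Pi$, and these points are mapped to a null set.

Otherwise, $d\omega_i(y) \neq 0$ for some~$i$. Then the zeros of~$\omega$ near~$y$ lie on the hypersurface~$\{\omega_i=0\}$, and they are zeros of the pull-back of~$\omega$ to this hypersurface. By the induction hypothesis, their image is a null set. Countably many such neighborhoods cover all zeros of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdiscrete}]
Suppose that~$\sigma \neq 0$. Restricting to a small open subset of a two-dimensional plane, we may assume that~$P \subset \R^2$ and that~$\sigma$ vanishes nowhere. For~$n \geq 0$ we let~$Y_n = (\F \times \R^+)^n \times P$, denote the projection to~$P$ by~$\Pi$, and set
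\[ G = \sum_{i,j=1}^n m_i\, m_j\, \L(x_i,x_j) + \sum_{i=1}^n m_i\, \big( 2\phi_\tau(x_i) - \nu \big) \:, \qquad
\omega = \Pi^* \gamma - \frac{1}{2}\: dG \:. \]
By~\eqref{dgamma}, $d\omega = \Pi^* \sigma$. Given~$\tau$, we write~$\mu_\tau = \sum_{i=1}^n m_i\, \delta_{x_i}$. At the corresponding point of~$Y_n$,
\[ \partial_{m_i} G = 2\, \ell_\tau(x_i) = 0 \:, \qquad D_{x_i} G = 2 m_i\, D\ell_\tau(x_i) = 0 \:, \qquad \partial_\tau G = 2\, \gamma_\tau \:, \]
so that~$\omega$ vanishes there. By Lemma~\ref{lemmasard}, $P$ is a countable union of null sets, a contradiction.
\end{proof}

\section{Local Minimizers in the Lower Semi-Continuous Setting} \label{secmin}
We return to a general lower semi-continuous Lagrangian. After defining local minimizers (Section~\ref{seclocmin}), we prove Theorem~A (Section~\ref{secconserve}) and then treat irregular surface layers (Section~\ref{secexact}).

\subsection{Local Minimizers} \label{seclocmin}
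Two compactly supported measures~$\mu$ and~$\tilde{\mu}$ are called {\em{$\varepsilon$-close}} if both are concentrated on a finite union of disjoint Borel sets~$V_j$ of diameter less than~$\varepsilon$, with
\[ e^{-\varepsilon}\, \mu(V_j) \leq \tilde{\mu}(V_j) \leq e^{\varepsilon}\, \mu(V_j) \qquad \text{for all~$j$}\:. \]

\begin{Def} \label{deflocmin}
A universal measure~$\rho$ is a {\bf{local minimizer}} if for every compactly supported~$\mu \leq \rho$ there is~$\varepsilon>0$ such that
\beq \label{locmin}
Q(\tilde{\mu} - \mu) \geq 0
\eeq
for all~$\tilde{\mu}$ which are $\varepsilon$-close to~$\mu$.
\end{Def}
\noindent Thus the competitors arise by moving mass a short distance and by changing it by a factor near one. This is similar to local minimality in the $\infty$-Wasserstein distance~\cite{bclr}. It differs from~\cite[Definition~4.7]{jet}, where the variations are smooth in the total variation norm and hence cannot move a Dirac measure continuously.

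In~\eqref{locmin} the volume constraint enters only through~$\nu$. The next lemma shows that minimizers are included (for a similar argument on jets see~\cite[Section~4]{positive}).

\begin{Lemma} \label{lemmaglobal}
If~$\rho$ is a minimizer, then~\eqref{locmin} holds for all compactly supported measures~$\mu \leq \rho$ and~$\tilde{\mu}$.
\end{Lemma}
\begin{proof}
Let~$\lambda = \tilde{\mu}-\mu$. We may assume that~$Q(\lambda)<\infty$. If~$V = \rho(\F)$ is finite, then~$\Sact(\rho) = \nu V/2$ by~\eqref{EL}, and in particular~$\nu \geq 0$. Let~$\tilde{V} = V+\lambda(\F)$. Minimality and homogeneity of the action give~$\Sact(\rho+\lambda) \geq (\tilde{V}/V)^2\, \Sact(\rho)$. Inserting this into~\eqref{Qdef}, we find~$Q(\lambda) \geq \nu\, (\tilde{V}-V)^2/(2V) \geq 0$.

If the volume is infinite, we choose a set~$U$ disjoint from~$\supp \mu$ with~$\rho(U)$ finite and large, and set~$c = \lambda(\F)/\rho(U)$. Then~$\lambda - c\, \chi_U \rho$ is an admissible variation of total volume zero. Using~\eqref{EL} and the boundedness of~$\ell$,
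\[ 0 \leq Q(\lambda - c\, \chi_U \rho) \leq Q(\lambda) + C\, |c|\, \|\lambda\| + c^2\, \rho(U)\, \frac{\nu}{2} \:. \]
The last two terms tend to zero as~$\rho(U) \rightarrow \infty$.
\end{proof}

\subsection{The Conservation Law} \label{secconserve}
We call a subset~$E \subset P$ {\em{cyclically monotone}} if
\beq \label{cyclic}
\sum_{i=1}^n \big( K(\tau_i,\tau_{i+1}) - K(\tau_i,\tau_i) \big) \geq 0
\eeq
for all~$n$ and all~$\tau_1,\ldots,\tau_n \in E$, where~$\tau_{n+1} := \tau_1$.

\begin{Lemma} \label{lemmacyclic}
For a family of minimizers, $P$ is cyclically monotone. For a family of local minimizers, $P$ is a countable union of cyclically monotone sets.
\end{Lemma}
\begin{proof}
We introduce the finite numbers
\[ H(\tau) = \iint \L\: d\mu_\tau\, d\mu_\tau + 2K(\tau,\tau) - \nu\, \mu_\tau(\F) \:. \]
Let~$Q_t$ be the functional~\eqref{Qdef} for the measure~$\rho_t$. Substituting~\eqref{ellsplit} gives
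\[ Q_t(\mu_s - \mu_t) = H(s) - H(t) + 2\, \big( K(s,t) - K(s,s) \big) \:. \]
If the left side is non-negative for all~$s,t \in E$, then summing around a cycle gives~\eqref{cyclic}. For minimizers, Lemma~\ref{lemmaglobal} allows the choice~$E=P$.

For local minimizers, we fix a countable base~$(U_i)$ of the topology of~$\F$ and attach a label to each~$\tau$ as follows. We choose~$q \in \N$ such that Definition~\ref{deflocmin} holds for~$\mu_\tau \leq \rho_\tau$ with~$\varepsilon=1/q$. Next, we cover~$\supp \mu_\tau$ by sets~$U_{i_1},\ldots,U_{i_k}$ of diameter less than~$1/q$ and put
\[ V_j = U_{i_j} \setminus \big( U_{i_1} \cup \cdots \cup U_{i_{j-1}} \big) \:, \qquad
a_j = \big\lfloor q \log \mu_\tau(V_j) \big\rfloor \in \Z \cup \{-\infty\} \:. \]
The label of~$\tau$ is~$(q;\, i_1,\ldots,i_k;\, a_1,\ldots,a_k)$. There are only countably many labels. If~$s$ and~$t$ have the same label, then~$\mu_s$ and~$\mu_t$ are $1/q$-close, so that~$Q_t(\mu_s-\mu_t) \geq 0$. Hence the parameters with a given label form a cyclically monotone set.
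\end{proof}

\begin{Thm} \label{thmmin}
For every family of local minimizers there is a Lebesgue null set~$N \subset P$ such that~$\sigma_\tau=0$ at every~$\tau \in P \setminus N$ where the surface layer is differentiable. If all the measures are minimizers, one can take~$N=\varnothing$. If~$K$ is of class~$C^2$, then~$\sigma$ vanishes identically.
\end{Thm}
\begin{proof}
Let~$E$ be one of the sets in Lemma~\ref{lemmacyclic}. It need not be measurable, but by Lebesgue's density theorem almost every point~$\tau$ of its closure is a density point of the closure. At such a point,
\beq \label{dense}
\dist(\tau+u, E) = o(|u|) \qquad \text{as~$u \rightarrow 0$}\:.
\eeq
We let~$N \subset P$ be the union of the exceptional sets over the countably many~$E$. For minimizers we have~$E=P$, and~\eqref{dense} holds everywhere.

Let~$\tau \in E \setminus N$ be a point where the surface layer is differentiable. Given vectors~$v_1,\ldots,v_n$ and~$v_{n+1}=v_1$, by~\eqref{dense} there are~$\tau_i \in E$ with~$\tau_i = \tau + r v_i + o(r)$ as~$r \searrow 0$. The sum in~\eqref{cyclic} is unchanged if we add to~$K(s,t)$ a function of~$s$ alone or of~$t$ alone. We may therefore replace~$K(s,t)$ by
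\[ K(s,t) - K(s,\tau) - K(\tau,t) + K(\tau,\tau) \:. \]
Dividing~\eqref{cyclic} by~$r^2$ and letting~$r \searrow 0$, we obtain
\[ \sum_{i=1}^n B_\tau(v_i, v_{i+1} - v_i) \geq 0 \:. \]
For~$n \geq 3$ and~$v_i = \cos(2\pi i/n)\, u + \sin(2\pi i/n)\, v$, this inequality reads
\[ \frac{n}{2}\, \Big( \cos \frac{2\pi}{n} - 1 \Big) \big( B_\tau(u,u) + B_\tau(v,v) \big) + \frac{n}{2}\, \sin \frac{2\pi}{n}\; \sigma_\tau(u,v) \geq 0 \:. \]
The limit~$n \rightarrow \infty$ gives~$\sigma_\tau(u,v) \geq 0$. Exchanging~$u$ and~$v$, we conclude that~$\sigma_\tau=0$. Finally, if~$K$ is of class~$C^2$, then~$\sigma$ is defined everywhere and continuous.
\end{proof}

\subsection{Irregular Surface Layers} \label{secexact}
If the surface layer is not differentiable, we work with finite cycles in place of tangent vectors. Consider minimizers
\[ \rho_i = (F_i)_*(f_i\, \rho) \:, \qquad i \in \Z/n\Z \:. \]
Here~$\rho$ is any measure, the Borel maps~$F_i : \F \rightarrow \F$ take compact sets into compact sets, and the Borel functions~$f_i \geq 0$ are locally bounded. Every finite collection of measures can be written in this way, for example with~$\rho = \sum_i \rho_i$ and~$F_i=\text{id}$. We set
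\begin{gather*}
A_{i,k}(x,y) = f_i(x)\: \L\big(F_i(x), F_k(y)\big)\: f_k(y) \:, \\
J^+ = \sum_i \big( A_{i,i+1} - A_{i,i} \big) \:, \qquad J^- = \sum_i \big( A_{i,i} - A_{i+1,i} \big) \:.
\end{gather*}
Suppose that the cycle samples a loop in a smooth family~\eqref{ansatz}, and that~$\L$ is smooth along the orbit of the pair~$(x,y)$. Then, as the sampling is refined, both~$J^+(x,y)$ and~$J^-(x,y)$ converge to the loop integral of the one-form whose exterior derivative is the integrand of~\eqref{FK}. The following theorem is therefore an integrated form of the conservation law, valid with no differentiability at all.

\begin{Thm} \label{thmexact}
There is an anti-symmetric measurable function~$J(x,y)$, lying between~$J^-(x,y)$ and~$J^+(x,y)$ almost everywhere, such that for every relatively compact Borel set~$\Omega$,
\[ \int_\Omega d\rho(x) \int_{\F \setminus \Omega} d\rho(y)\: J(x,y) = 0 \:. \]
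\end{Thm}
\begin{proof}
Note that~$A_{i,k}(x,y) = A_{k,i}(y,x)$ and~$J^-(x,y) = -J^+(y,x)$. The integral of~$A_{i,k}(x,y)$ over~$y$ equals~$f_i(x)\, (\ell_k(F_i(x))+\nu/2)$ and is thus locally bounded. Hence~$J^\pm$ are integrable over~$X \times \F$ and~$\F \times X$ for compact~$X$. We apply~\eqref{cyclic} with the interiors~$\mu_i = (F_i)_*(f_i\, \chi_\Omega\, \rho)$ to the cycle and to its reverse. This gives
\beq \label{cut}
\int_\Omega d\rho(x) \int_{\F \setminus \Omega} d\rho(y)\: J^+(x,y) \geq 0
\eeq
whenever~$\Omega$ or its complement is relatively compact.

Let~$\Theta$ be the set of anti-symmetric functions in the unit ball of~$L^\infty(\rho \otimes \rho)$, and let~$\Psi$ be the space of bounded Borel functions on~$\F$ with compact support. For~$\theta \in \Theta$ and~$\psi \in \Psi$ we set
\[ J_\theta = \frac{J^+ + J^-}{2} + \theta\: \frac{|J^+ - J^-|}{2} \:, \qquad
T_\theta(\psi) = \iint \psi(x)\, J_\theta(x,y)\: d\rho(x)\, d\rho(y) \:. \]
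The function~$J_\theta$ is anti-symmetric and lies between~$J^-$ and~$J^+$. Since~$\Theta$ is convex and weak-$*$ compact, the linear functionals~$T_\theta$ form a compact convex subset of~$\R^\Psi$. Suppose that this set does not contain zero. Then by the Hahn-Banach theorem there is~$\psi \in \Psi$ with~$T_\theta(\psi)<0$ for all~$\theta$. However, for~$\theta(x,y) = \sign(\psi(x)-\psi(y))$, anti-symmetry gives
\begin{align*}
T_\theta(\psi) &= \iint \big( \psi(x)-\psi(y) \big)_+\, \max(J^+,J^-)(x,y)\: d\rho(x)\, d\rho(y) \\
&\geq \int_{-\infty}^\infty dr \int_{\{\psi > r\}} d\rho(x) \int_{\{\psi \leq r\}} d\rho(y)\: J^+(x,y) \;\geq\; 0 \:,
\end{align*}
where the last step uses~\eqref{cut}. This contradiction shows that~$T_\theta=0$ for some~$\theta$. We take~$J=J_\theta$ and evaluate~$T_\theta$ on~$\chi_\Omega$. The integral over~$\Omega \times \Omega$ vanishes by anti-symmetry, and the result follows.
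\end{proof}

\section{Example: A Gear Train in~$\R \times S^1$} \label{secgear}
We now prove Theorem~C. The idea is that of a rotating shaft which drives an infinite train of gears, each turning twice as fast as the previous one. Every gear is in equilibrium. The torque halves at each step, so that nothing is needed to hold the far end. Hence the angle and the torque of the shaft can be prescribed independently, and this makes the symplectic form non-zero.

\subsection{The Lagrangian}
Let~$\F = \R \times S^1$ with~$S^1=\R/2\pi\Z$, and fix~$\alpha \in (0,1/2]$. For~$k \in \Z$ we write~$k_+=\max(k,0)$ and set
\[ m_k = 2^{-\alpha k_+} \:, \qquad e_k = 2^{-k_+} \:, \qquad n_k = \frac{e_k}{e_{k+1}} \in \{1,2\} \:, \qquad
z_k = \min(k,0) + \frac{k_+}{8\,(k_+ +1)} \:. \]
The circles~$\{z_k\} \times S^1$ form the shaft for~$k \leq 0$ and the gears for~$k>0$. They accumulate at~$z=1/8$. We choose~$\zeta \in C^\infty_0((-1,1),[0,1])$ with~$\zeta(0)=1$ and set
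\[ \zeta_k(z) = \zeta\big( 100\, (1+k_+)^2\, (z-z_k) \big) \:. \]
These functions have disjoint supports, which avoid~$z=1/8$. The support of~$\zeta_k$ lies in the open interval of radius~$1/4$ around~$\min(k,0)$.

Next, we choose smooth functions~$g, q : S^1 \rightarrow \R$ and~$\psi : \R \rightarrow [0,1]$ with the following properties:
\begin{itemize}[leftmargin=2.5em]
\item[(i)] $|g| \leq 2$, and~$g(\varphi)=\varphi$ for~$|\varphi| \leq 1$.
\item[(ii)] $q$ is even and~$0 \leq q \leq 4$. Moreover, $q(\varphi)=0$ for~$|\varphi| \leq 1/5$ and~$q(\varphi)=4$ for~$3/10 \leq |\varphi| \leq \pi$.
\item[(iii)] $\psi$ is supported in~$[-3/4,3/4]$, equals one on~$[-1/4,1/4]$, and satisfies the identity~$\sum_{j \in \Z} \psi(z-j)=1$.
\end{itemize}
For~$x=(z,\vartheta)$ and~$y=(z',\vartheta')$ we define~$\L = \L_0 + 2\Lambda$, where
\begin{align*}
\L_0(x,y) &= \sum_{k \in \Z} \frac{e_{k+1}}{m_k\, m_{k+1}} \Big( \zeta_k(z)\, \zeta_{k+1}(z')\, g(\vartheta' - n_k \vartheta)
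+ \zeta_{k+1}(z)\, \zeta_k(z')\, g(\vartheta - n_k \vartheta') \Big) \\
&\quad + \sum_{k \in \Z} \frac{e_k}{m_k^2}\: \zeta_k(z)\, \zeta_k(z')\, q(\vartheta-\vartheta') \:, \\
\Lambda(x,y) &= \sum_{|i-j| \leq 1} \psi(z-i)\, \psi(z'-j) \:.
\end{align*}
In the case~$\alpha=1/2$, we redefine~$\L$ to be zero on the set~$Z=\{z=z'=1/8\}$.

\begin{Lemma} \label{lemmaL}
The function~$\L$ is symmetric, non-negative and bounded, and it vanishes for~$|z-z'| \geq 3$. It is smooth if~$\alpha<1/2$ and lower semi-continuous if~$\alpha=1/2$.
\end{Lemma}
\begin{proof}
Symmetry and the bound on the range are clear from the definition. At each~$(x,y)$ at most one summand of~$\L_0$ is non-zero, and there~$\Lambda=1$. Both coefficients with index~$k$ are at most~$2^{-(1-2\alpha) k_+} \leq 1$. Hence~$-2 \leq \L_0 \leq 4$ and~$\L \geq 0$.

Outside~$Z$ the sums are locally finite. For~$\alpha<1/2$, the coefficients decay exponentially as~$k \rightarrow \infty$, whereas each derivative of~$\zeta_k$ grows only polynomially. Thus the series converges with all its derivatives. For~$\alpha=1/2$, the non-negative function~$\L$ is continuous outside the closed set~$Z$ and vanishes on~$Z$.
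\end{proof}

\subsection{A Family of Solutions}
Let~$b$ be an even probability measure on the arc~$[-1/10,1/10]$, and let~$b_\theta$ be its rotation by the angle~$\theta$. For
\[ \tau = (\theta,w) \in P := \R \times \big(0,\, 1-2^{-\alpha}\big) \]
we set
\[ \theta_k = \frac{\theta}{e_k} \:, \qquad \rho^{(k)} = w\, m_k\; \delta_{z_k} \otimes b_{\theta_k} \:. \]
Then~$\theta_{k+1} = n_k \theta_k$. For~$j \in \Z$, the {\em{$j$-th block}} is the sum of all~$\rho^{(k)}$ with~$\min(k,0)=j$ and of a multiple of the Dirac measure at~$(j-1/4,\,0)$. The multiple is chosen such that the block has volume one. It is positive because~$w \sum_{k \geq 0} m_k<1$. We let~$\rho_\tau$ be the sum of all blocks.

\begin{Lemma} \label{lemmagearEL}
For~$\nu=12$, the measures~$\rho_\tau$ are universal measures and satisfy the EL equations~\eqref{EL}.
\end{Lemma}
\begin{proof}
The circle~$\{z=1/8\}$ has measure zero, so the redefinition on~$Z$ has no effect. The $j$-th block has volume one and lies in~$\{|z-j| \leq 1/4\}$. Therefore~$\int \Lambda(x,y)\, d\rho_\tau(y)=3$ for all~$x$, and~$\ell_\tau(x) = \int \L_0(x,y)\, d\rho_\tau(y)$. This function is bounded, and it vanishes unless some~$\zeta_k(z)$ is non-zero. In the latter case, collecting the contributions of~$\rho^{(k+1)}$, $\rho^{(k-1)}$ and~$\rho^{(k)}$ gives
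\begin{gather*}
\ell_\tau(z, \theta_k+\varphi) = \frac{w\, e_k}{m_k}\; \zeta_k(z)\: I_k(\varphi) \qquad \text{with} \\
I_k(\varphi) = \int \Big( \frac{1}{n_k}\: g(\xi - n_k \varphi) + g(\varphi - n_{k-1} \xi) + q(\varphi-\xi) \Big)\, db(\xi) \:.
\end{gather*}
If~$|\varphi| \leq 2/5$, both arguments of~$g$ lie in~$[-1,1]$. Since~$b$ is even, the first two terms integrate to~$-\varphi+\varphi=0$. Hence~$I_k(\varphi) \geq 0$, with equality for~$|\varphi| \leq 1/10$. If~$2/5 \leq |\varphi| \leq \pi$, the last term equals~$4$, whereas the sum of the other two is at least~$-4$.

We conclude that~$\ell_\tau \geq 0$ and that~$\ell_\tau$ vanishes on every~$\supp \rho^{(k)}$. The remaining points of~$\supp \rho_\tau$ have~$z=1/8$ or~$z \in \Z-1/4$, where all~$\zeta_k$ vanish.
\end{proof}

\subsection{The Symplectic Form}
We let the interior~$\mu_\tau$ be the restriction of~$\rho_\tau$ to the compact set~$\Omega = [-3/2,3/2] \times S^1$. It consists of the blocks~$-1$, $0$ and~$1$.

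\begin{Thm} \label{thmgear}
The exterior field~$\phi$ and the function~$K$ are smooth, and
\[ \sigma_\tau(\partial_\theta, \partial_w) = 2w \neq 0 \qquad \text{for all~$\tau \in P$}\:. \]
If~$b$ is the normalized Lebesgue measure on~$[-1/10,1/10]$, then
\[ \|\mu_s - \mu_t\| \leq C\, |s-t|^\alpha \qquad \text{for~$|s-t| \leq 1$}\:. \]
\end{Thm}
\begin{proof}
The contribution of~$\Lambda$ to~$\phi_\tau$ is smooth and independent of~$\tau$. The contribution of~$\L_0$ involves only the measures~$\rho^{(k)}$ with~$k \leq -2$ and is a locally finite sum of smooth functions of~$(\tau,x)$.

Across~$\partial \Omega$, the kernel~$\Lambda$ couples the pairs of blocks~$(-1,-2)$ and~$(1,2)$, and~$\L_0$ couples only~$\rho^{(-1)}$ to~$\rho^{(-2)}$. Hence for~$s=(\theta,w)$ and~$t=(\theta',w')$,
\[ K(s,t) = 4 + w\, w' \iint g(\theta-\theta'+\xi-\xi')\: db(\xi)\, db(\xi') \:. \]
This function is smooth, and for~$|\theta-\theta'| \leq 1/2$ it equals~$4 + w w'\, (\theta-\theta')$. Thus~$B_\tau(\partial_\theta,\partial_w) = w$ and~$B_\tau(\partial_w,\partial_\theta) = -w$.

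For the normalized Lebesgue measure we have~$\|b_\theta - b_{\theta'}\| \leq C \min(1,|\theta-\theta'|)$. Therefore
\[ \|\mu_s-\mu_t\| \leq C\, |w-w'| + C \sum_{k \geq 0} 2^{-\alpha k} \min\big(1,\, 2^k\, |\theta-\theta'|\big) \:. \]
Splitting the sum at~$2^k\, |\theta-\theta'|=1$ gives the H\"older estimate.
\end{proof}

Viewing~$z$ as time, the symplectic form is non-zero at~$z=-3/2$ and zero at~$z=3/2$. It is lost at the single circle~$z=1/8$, away from which the family is smooth. Choosing~$\alpha<1/2$ proves Theorem~C and shows that the exponent in Theorem~\ref{thmhoelder}~(a) and~(b) cannot be lowered. Choosing~$\alpha=1/2$ shows that the endpoint cannot be included in case~(c). For~$\alpha<1/2$ and~$b=\delta_0$, every~$\mu_\tau$ is a countable sum of Dirac measures. Hence the finiteness assumption in Theorem~\ref{thmdiscrete} cannot be relaxed to countably many atoms.

\begin{Remark} {\em{
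For non-smooth Lagrangians, local minimality in Theorem~\ref{thmmin} cannot be replaced by the EL equations, even for smooth families with finite interior. To see this, we keep only the circles with~$k \leq 1$ and set~$m_k=e_k=n_k=1$, $b=\delta_0$ and~$0<w<1/2$. In the coupling between the circles~$0$ and~$1$ we replace~$g(\varphi)$ by~$2|\varphi|$, where~$|\varphi| \leq \pi$. The resulting Lagrangian is non-negative and Lipschitz continuous. In the proof of Lemma~\ref{lemmagearEL}, the only changes are
\[ I_0(\varphi) = 2|\varphi| + g(\varphi) + q(\varphi) \qquad \text{and} \qquad I_1(\varphi) = 2|\varphi| + q(\varphi) \:. \]
Both functions are non-negative and vanish at zero, so that the EL equations hold. The function~$K$ is unchanged, and therefore~$\sigma \neq 0$. This does not contradict~\cite[Theorem~4.5]{jet}, because~$\ell$ is not differentiable in the direction of the rotation.
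}} \QEDrem
\end{Remark}

\end{document}
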